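\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\X{\mathcal{X}}
\def\Ann{\mathsf{Ann}}
\def\ann{\mathsf{ann}}
\def\ca{\mathsf{ca}}
\def\C{\mathsf{C}}
\def\lc{\underline{\mathsf{C}}}
\def\cm{\mathsf{CM}}
\def\lcm{\underline{\mathsf{CM}}}
\def\Deep{\mathsf{Deep}}
\def\ldeep{\underline{\mathsf{Deep}}}
\def\Dsg{\mathsf{D}_{\mathrm{sg}}}
\def\add{\operatorname{add}}
\def\cone{\operatorname{cone}}
\def\depth{\operatorname{depth}}
\def\diag{\operatorname{diag}}
\def\End{\operatorname{End}}
\def\lend{\operatorname{\underline{End}}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
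\def\lhom{\operatorname{\underline{Hom}}}
\def\height{\operatorname{ht}}
\def\mod{\operatorname{mod}}
\def\sing{\operatorname{Sing}}
\def\soc{\operatorname{Soc}}
\def\Tor{\operatorname{Tor}}
\def\V{\mathrm{V}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}

\begin{document}
\title[Exact annihilators and the Alexandrov topology]{Exact annihilators and the Alexandrov topology of maximal Cohen--Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kimura showed that the cohomology annihilator of a Cohen--Macaulay local ring and the annihilator of its stable category of maximal Cohen--Macaulay modules have the same radical.
We prove that in dimension one both ideals equal the conductor, and that in every other dimension they can differ.
We then characterize compactness of the Alexandrov topology of the stable category and show that it can fail, even for a normal hypersurface.
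Finally, we prove compactness for every excellent Cohen--Macaulay local ring of countable CM-representation type with uncountable residue field.
\end{abstract}
\maketitle

\section{Introduction}

All base rings in this paper are commutative and noetherian.
For a Cohen--Macaulay local ring $R$, Kimura \cite[Theorem 1.1]{K1} proved that
\[
\sqrt{\Ann(\lcm(R))}=\sqrt{\Ann(\lcm_0(R))}=\sqrt{\ca(R)}=\bigcap_{\p\in\sing(\widehat R)}(\p\cap R).
\]
He deduced that the Alexandrov space $\A(\lcm(R))$ is compact when $\widehat R$ has an isolated singularity.
Our aim is to compare the ideals themselves, and to study compactness for non-isolated singularities.
The first theorem determines which radicals can be removed.

\begin{thm}\label{A}
Let $R$ be a local ring of depth $t$.
\begin{enumerate}[\rm(1)]
\item One has $\Ann(\ldeep(R))=\Ann(\lc(R))=\Ann(\lc_0(R))=\ca^{t+1}(R)$.
In particular, if $R$ is Cohen--Macaulay of dimension $d$, then
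\[\Ann(\lcm(R))=\Ann(\lcm_0(R))=\ca^{d+1}(R).\]
\item For each $n\ge1$ one has $\ca^n(R)=\ca^n(\widehat R)\cap R$.
The radical of this ideal is $\bigcap(\p\cap R)$, where $\p$ runs over the primes of $\widehat R$ with $\p\in\sing(\widehat R)$ or $\dim\widehat R/\p\ge n$.
\item If $R$ is Cohen--Macaulay of dimension one, then $\Ann(\lcm(R))=\ca(R)=R:\overline R$.
\item For every $d\ne1$ there is a Cohen--Macaulay local ring $R$ of dimension $d$ with $\Ann(\lcm(R))\ne\ca(R)$.
Given $d\ge3$ and $N\ge1$, one can even arrange that $\ca(R)^N\nsubseteq\Ann(\lcm(R))$.
\end{enumerate}
\end{thm}

\noindent
Here $\cm(R)$ is the category of maximal Cohen--Macaulay modules, and $\C(R)$ and $\Deep(R)$ are its substitutes over an arbitrary local ring.
The subscript $0$ selects the modules that are locally free on the punctured spectrum, and an underline denotes the stable category.
The ideal $\ca^n(R)$ is the common annihilator of $\Ext^{\ge n}$ on finitely generated modules, and $\ca(R)=\bigcup_n\ca^n(R)$; see \cite{IT}.
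We write $\overline R$ for the integral closure of $R$ in its total quotient ring.

Akdenizli, Aytekin, \c{C}etin and Esentepe \cite{AACE} asked whether, over a Gorenstein local ring, $\Ann(\lcm(R))$ is always attained by a single module.
Equivalently, they asked whether $\A(\lcm(R))$ is always compact.
The second theorem answers this in the negative and identifies the obstruction.

\begin{thm}\label{B}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$.
\begin{enumerate}[\rm(1)]
\item Assume that $R$ has a canonical module or that $d=1$.
Then $\A(\lcm(R))$ is compact if and only if $\ca^{d+1}(R)R_\p=\ca^{\height\p+1}(R_\p)$ for all nonmaximal primes $\p$.
\item If $d=1$, then $\A(\lcm(R))$ is compact if and only if, for each minimal prime $\p$, the normalization of $R/\p$ is module-finite and $\ca^1(R_\p)=\soc R_\p$.
For $R=S/(f)$ with $S$ complete regular of dimension two, this holds if and only if $f$ is cube-free.
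\item The space $\A(\lcm(R))$ is not compact for $R=k[[x,y_1,\dots,y_d]]/(x^3)$, where $k$ is a field and $d\ge1$, nor for the normal domain $R=\mathbb C[[x,y,u,v]]/(x^3+uv)$.
\end{enumerate}
\end{thm}

We compare these theorems with earlier work.
The first two equalities of Theorem \ref{A}(1) are in \cite[Proposition 2.4(2)]{K1} for $t>0$.
Up to radical, the equality in Theorem \ref{A}(2) and the stabilization of $\ca^n(R)$ for $n>\dim R$ are proved in \cite{K2}, and the lower bound on $\V(\ca^n(R))$ extends \cite[Proposition 2.6]{K1}.
The equality $\Ann(\lcm(R))=\ca(R)$ is due to Esentepe \cite{E1} for Gorenstein rings; see \cite{DLMO} for further cases.
For complete reduced rings of dimension one, Wang \cite{W} showed that $\ca(R)$ contains the conductor.
Esentepe proved the reverse inclusion when such a ring is Gorenstein \cite{E1} or almost Gorenstein \cite{E2}, and for a further family in \cite{E3}.
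See also \cite{LLM} for trace ideals of syzygies of the conductor.
Theorem \ref{A}(3) needs no such hypothesis, and $R$ need not be complete or reduced.
In dimension at least two, Theorem \ref{B}(1) is a criterion; we do not list the rings that satisfy it.

For countable CM-representation type, compactness was left open in \cite{K1}.
It was verified there for complete hypersurfaces over an uncountable algebraically closed field of characteristic not two, using the classification of their modules.
Our third theorem needs no classification and holds in every characteristic, mixed or equal.

\begin{thm}\label{C}
Let $R$ be a Cohen--Macaulay local ring with uncountable residue field, and put $I=\Ann(\lcm(R))$.
Assume that $R$ has countable CM-representation type, or just that $\cm_0(R)$ has countably many isomorphism classes.
\begin{enumerate}[\rm(1)]
\item The ring $\widehat R$ is locally a hypersurface (possibly regular) on its punctured spectrum.
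\item The module $\sqrt I/I$ has finite length.
\item The space $\A(\lcm(R))$ is compact if and only if $\p\cap R\in\sing(R)$ for all $\p\in\sing(\widehat R)$.
In particular, it is compact if $R$ is complete or excellent.
\end{enumerate}
\end{thm}

\noindent
Part (1) complements the theorem of Huneke and Leuschke \cite{HL} that an excellent ring of this type has singular locus of dimension at most one.
The hypothesis on the residue field cannot be omitted; see Remark \ref{countable field}.

Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 2, 3 and 4 respectively.

\section{Annihilators of stable categories}

We begin by fixing notation.

\begin{conv}
Let $(R,\m,k)$ be a local ring of dimension $d$.

(1) The letters $L,M,N,X,Y,Z$ denote finitely generated modules unless otherwise stated.
Syzygies are minimal, and $\theta_M\in\Ext^1_R(M,\Omega M)$ is the class of the sequence defining $\Omega M$.
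Yoneda products are written as compositions.
Thus every element of $\Ext^1_R(M,N)$ has the form $\sigma\theta_M$ with $\sigma\colon\Omega M\to N$, and $\theta_M\phi=0$ if and only if $\phi$ factors through a free module.

(2) Let $\lend_R(M)$ be the quotient of $\End_R(M)$ by the maps factoring through free modules.
Put $\Ann(M)=\ann_R\lend_R(M)$ and $\Ann(\underline\X)=\bigcap_{M\in\X}\Ann(M)$.
The ideal $\Ann(M)$ commutes with localization and defines the nonfree locus of $M$.
Also $\Ann(M\oplus N)=\Ann(M)\cap\Ann(N)$.
For Cohen--Macaulay $R$ we abbreviate $I(R)=\Ann(\lcm(R))$.

(3) The category $\Deep(R)$ consists of the $M$ with $\depth M\ge\depth R$, and $\C(R)$ of those satisfying this inequality at every prime.
Both equal $\cm(R)$ if $R$ is Cohen--Macaulay.

(4) Let $\X$ be closed under finite direct sums.
The points of $\A(\underline\X)$ are the isomorphism classes in $\underline\X$.
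A subset $U$ is closed if $N\in U$ and $\Ann(M)\subseteq\Ann(N)$ imply $M\in U$.
Compact means quasi-compact.
By \cite[Theorem 2.6]{AACE}, the space is compact if and only if $\Ann(\underline\X)=\Ann(M)$ for some $M\in\X$.
\end{conv}

The following two facts are known.

\begin{lem}\label{known}
\begin{enumerate}[\rm(1)]
\item {\rm\cite[Lemma 3.8]{DeyT}} The ideal $\Ann(M)$ kills $\Ext^{>0}_R(M,-)$ and $\Tor_{>0}^R(M,-)$, and
\[\Ann(M)=\bigcap_N\ann_R\Ext^1_R(M,N)=\bigcap_N\ann_R\Tor_1^R(M,N).\]
\item {\rm\cite[Corollary C]{DLT}, \cite[Theorem 1.1]{IT}} If $R$ is complete, then $\V(\ca(R))=\sing(R)$.
\end{enumerate}
\end{lem}

In particular, $\ann_RM\subseteq\Ann(M)\subseteq\Ann(\Omega M)$.
The next lemma reduces to modules of finite length without the loss of exponent in \cite[Corollary 4.4]{DaoT}.

\begin{lem}\label{fl}
Let $n\ge1$.
Then $\bigcap_i\Ann(\Omega^{n-1}(M/\m^iM))\subseteq\Ann(\Omega^{n-1}M)$ for every $M$, and
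\[
\ca^n(R)=\bigcap_L\Ann(\Omega^{n-1}L)=\bigcap_{L,L'}\ann_R\Tor^R_n(L,L'),
\]
where $L,L'$ run over the modules of finite length.
\end{lem}

\begin{proof}
Let $F$ be a minimal free resolution of $N$.
A cycle of $M\otimes F$ that is a boundary modulo every $\m^i$ is a boundary, by Krull's intersection theorem.
Hence $\Tor_n^R(M,N)$ embeds in $\prod_i\Tor_n^R(M/\m^iM,N)$, and likewise in the second variable.
By Lemma \ref{known}(1), we have $\Ann(\Omega^{n-1}M)=\bigcap_N\ann_R\Tor_n^R(M,N)$ and $\ca^n(R)=\bigcap_M\Ann(\Omega^{n-1}M)$.
The assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}{\rm(1)} and {\rm(2)}]
(1) If $L$ has finite length, then $\Omega^tL\in\C_0(R)$.
So Lemma \ref{fl} gives
\[\Ann(\ldeep(R))\subseteq\Ann(\lc(R))\subseteq\Ann(\lc_0(R))\subseteq\ca^{t+1}(R).\]
We claim that $\ca^{t+1}(R)$ kills $\Ext_R^{t+1-j}(M,N)$ whenever $0\le j\le t$ and $\depth M\ge j$.
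This is clear for $j=0$.
For $j>0$, take an $M$-regular element $x\in\m$ and put $E=\Ext_R^{t+1-j}(M,N)$.
Then $E/x^iE$ embeds in $\Ext_R^{t+2-j}(M/x^iM,N)$.
By induction on $j$, we get $\ca^{t+1}(R)E\subseteq\bigcap_ix^iE=0$.
The case $j=t$ gives $\ca^{t+1}(R)\subseteq\Ann(\ldeep(R))$.

(2) The rings $R$ and $\widehat R$ have the same modules of finite length, with the same Tor modules.
So Lemma \ref{fl} gives $\ca^n(R)=\ca^n(\widehat R)\cap R$, and we may assume that $R$ is complete.

Singular primes contain $\ca^n(R)$ by Lemma \ref{known}(2).
Suppose that $e=\dim R/\p\ge n$.
Then $\ca^n(R)$ kills the nonzero module $H^e_\m(R/\p)=\varinjlim\Ext^e_R(R/\m^i,R/\p)$, on which every element outside $\p$ acts surjectively.
Thus $\ca^n(R)\subseteq\p$.

Conversely, let $\q$ be a prime containing none of the listed primes.
Then $R_\q$ is regular, and the minimal prime $\p\subseteq\q$ has $e=\dim R/\p<n$.
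We argue as in \cite[Section 2]{K2}.
A normalized dualizing complex $D$ satisfies $\Ext_R^{>0}(M,D)=0$ for all $M$, and $D_\q\cong R_\q[e]$.
Hence, for some $s\notin\q$, the map $s\colon R\to R$ factors through $D[-e]$ in the derived category.
So $s$ kills $\Ext^i_R(M,R)$ for all $M$ and all $i\ge n$.
With $F$ a free cover of $N$, the exact sequence
\[\Ext^i_R(M,F)\to\Ext^i_R(M,N)\to\Ext_R^{i+1}(M,\Omega N)\]
now gives $s\,\ca^{i+1}(R)\subseteq\ca^i(R)$ for $i\ge n$.
Since $\ca(R)\nsubseteq\q$, we conclude that $\ca^n(R)\nsubseteq\q$.
\end{proof}

The main step toward Theorem \ref{A}(3) is valid in every dimension.

\begin{prop}\label{trace}
Every local ring $R$ satisfies $\ca(R)\subseteq R:\overline R$.
\end{prop}

\begin{proof}
Let $a\in\ca^{n+1}(R)$ and $b\in\overline R$, and put $B=R[b]$.
Let $P=(F_n\to\cdots\to F_0)$ be a truncated free resolution of $B$.
In the exact triangle
\[P\xrightarrow{\pi}B\to(\Omega^{n+1}B)[n+1]\to P[1],\]
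the second map is killed by $a$.
Therefore the endomorphism $ab$ of $B$ equals $\pi\sigma$ for some morphism $\sigma\colon B\to P$ in the derived category.
Represent $\sigma\pi$ by a chain map $\psi\colon P\to P$.
Its alternating trace $\tau=\sum_i(-1)^i\operatorname{tr}\psi_i$ lies in $R$.

Now tensor with the total quotient ring $Q$.
As $B\otimes Q=Q$, both $\pi$ and $\sigma$ become maps between bounded complexes of finite free $Q$-modules.
The alternating trace is homotopy invariant and takes the same value on $\sigma\pi$ and $\pi\sigma$.
Hence $ab=\tau\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}{\rm(3)}]
Put $\fc=R:\overline R$.
We already have $I(R)=\ca^2(R)\subseteq\ca(R)\subseteq\fc$.
For the remaining inclusion we adapt the argument of Wang \cite{W} to nonreduced rings.

Let $\mathfrak N$ be the nilradical of the total quotient ring $Q$.
Then $\mathfrak N\subseteq\overline R$, so $\fc\mathfrak N$ is an ideal of $Q$ contained in $R$.
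It is divisible by a nonzerodivisor in $\m$, whence $\fc\mathfrak N=0$.
The ring $W=\overline R/\mathfrak N$ is the normalization of $R_{\rm red}$.
By the Krull--Akizuki theorem it is a finite product of Dedekind domains.

Let $M\in\cm(R)$, regarded as a submodule of $Q\otimes M$.
The $W$-module $P=\overline RM/\mathfrak NM$ is finitely generated and torsion-free, hence projective.
A surjection $\pi\colon R^r\to M$ induces a surjection $W^r\to P$; let $\sigma$ be a section of it.
Multiplication by $c\in\fc$ gives maps $W^r\to R^r$ and $P\to M$ compatible with these surjections.
So the composite
\[M\to P\xrightarrow{\sigma}W^r\xrightarrow{c}R^r\xrightarrow{\pi}M\]
is multiplication by $c$, and $c\in\Ann(M)$.
\end{proof}

Theorem \ref{A}(4) follows from the next three examples.
We use two formulas that are immediate from the definition.
For an ideal $J$, one has $\Ann(R/J)=J+(0:J)$.
For a nonzero fractional ideal $L$ of a domain, one has $\Ann(L)=L\,(R:L)$.

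\begin{ex}[$d=0$]
Let $R=k[x,y]/(x^3,xy,y^3)$.
Then $x\notin(x+y,x^2,y^2)=\Ann(R/(x+y))$, so $x\notin I(R)$.
On the other hand, a minimal presentation $F_1\to F_0$ of a module $M$ respects the decompositions $\m F_i=xF_i\oplus yF_i$.
So $\Omega^2M$ is the direct sum of a submodule of $xF_1$ and a submodule of $yF_1$.
It is therefore a direct sum of copies of $k$, $R/(x^2,y)$ and $R/(x,y^2)$.
Each of these has $\Ann=\m$, so $\ca^3(R)=\m$.
\end{ex}

\begin{ex}[$d=2$]
Let $S=\mathbb C[[x,y]]$ be graded by $\mathbb Z/13$ with $\deg x=1$ and $\deg y=5$, and let $R=S_0$.
By Herzog \cite{H}, the $S_j$ are the indecomposable maximal Cohen--Macaulay $R$-modules.
Each $S_j$ contains a power of $x$ and a power of $y$, so $\Hom_R(S_j,R)=S_{-j}$ and $\Ann(S_j)=S_jS_{-j}$.
Thus a monomial of $R$ lies in $\Ann(S_j)$ exactly when it has a monomial divisor of degree $j$.
The monomial $a=x^3y^2\in R$ has no divisor of degree $4$, so $a\notin I(R)$.

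We next compute syzygies; compare \cite{IW}.
Order the minimal monomial generators of the ideal $S_jS$ by decreasing exponent of $x$.
They have degree $j$.
If $x^py^q$ is one of them and $p>0$, then the next one is $x^{p-i}y^{q+l}$, where $l>0$ is least such that the residue $i$ of $5l$ modulo $13$ lies in $[1,p]$.
These residues are $5,10,2,7,12,4,9,1,\dots$, so $i\in\{5,2,1\}$.
The relations between consecutive generators form an $S$-basis of the syzygies of $S_jS$, and they have degrees $j+i$.
Taking the part of degree $j$ shows that $\Omega S_j\in\add(S_{-1}\oplus S_{-2}\oplus S_{-5})$.
Since $a$ is divisible by $x$, $x^2$ and $y$, it lies in $\Ann(\Omega S_j)$ for all $j$.
Hence $a\in\ca^4(R)$.
\end{ex}

\begin{ex}[$d\ge3$]
Let $n\ge2$.
Grade $T=k[x_1,x_2,u_1,\dots,u_{d-1}]$ by
\[\deg x_1=\deg x_2=1,\qquad\deg u_1=-n,\qquad\deg u_i=-1\quad(i\ge2).\]
Let $R$ be the localization of $T_0$ at the ideal generated by its nonconstant monomials, and replace $T$ by $T\otimes_{T_0}R$.
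Then $R$ is a domain of dimension $d$.
Put $\fa=(x_1,x_2)$ and $\fb=(u_1,\dots,u_{d-1})$.
The ideal $\fa+\fb$ is the unique maximal homogeneous ideal of $T$, and $\sqrt{\m T}=\fa\cap\fb$.

The module $H^2_\fa(T)$ lives in degrees $\le-2$, and $H^{d-1}_\fb(T)$ lives in degrees $\ge n+d-2>n$.
By the Mayer--Vietoris sequence, $R$ and $T_n$ have depth $d$.
As before, $\Ann(T_j)=T_jT_{-j}$ for $j\ge1$.
Hence $(x_1u_2)^{n-1}\notin\Ann(T_n)$, and so $(x_1u_2)^{n-1}\notin I(R)$.

We claim that $\m^{d+2}\subseteq\ca(R)$.
Taking $n=(d+2)N+1$ then gives $\ca(R)^N\nsubseteq I(R)$.
The claim is proved with graded resolutions, in the spirit of \cite{VdB}.

For $j\ge0$, the degree $j$ part of the resolution of $\fa^j$ is $0\to T_{-1}^{\oplus j}\to R^{j+1}\to T_j\to0$.
Since $\m=T_1T_{-1}\subseteq\Ann(T_{-1})$, the ideal $\m$ kills $\Ext_R^{\ge2}(T_j,-)$ for all $j\ge0$.

Let $M$ be a second syzygy, so that $M$ is the image of a map $R^a\to R^b$ with torsion-free cokernel.
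Let $M'\subseteq T^b$ be the saturation, with respect to $\fa$, of the image of $T^a\to T^b$.
Then $M'_0=M$, because $x_1u_2\in\fa$ is regular on $R^b/M$.
We have $H^i_\fa(M')=0$ for $i\ne2$.
Moreover $H^2_\fa(M')$ is a quotient of $H^2_\fa(T^a)$, so it lives in degrees $\le-2$.
The Koszul complex $K$ on all the variables has a basis in degrees $\le2$, and
\[K\otimes M'\simeq K\otimes\mathbf R\Gamma_\fa(M')\simeq K\otimes H^2_\fa(M')[-2].\]
So $\Tor^T(k,M')$ lives in degrees $\le0$.
Thus the minimal graded free resolution of $M'$, which has length at most $d+1$, involves only modules $T(j)$ with $j\ge0$.
Its degree zero part resolves $M$ by direct sums of the $T_j$ with $j\ge0$.
Hence $\m^{d+2}$ kills $\Ext^{d+3}_R(M,-)$, and $\m^{d+2}\subseteq\ca^{d+5}(R)$.
\end{ex}

\section{Compactness of the Alexandrov topology}

We first note that the Cohen--Macaulay hypothesis in the compactness theorem \cite[Theorem 1.2]{K1} can be moved into the conclusion.

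\begin{cor}
For any local ring $R$, the space $\A(\lc_0(R))$ is compact if and only if $R$ is Cohen--Macaulay and $\widehat R$ has an isolated singularity.
\end{cor}

\begin{proof}
For $M\in\C_0(R)$, the module $R/\Ann(M)$ has finite length.
These ideals are closed under finite intersections, so the space is compact if and only if $R/\Ann(\lc_0(R))$ has finite length.
Now apply Theorem \ref{A}(1) and (2).
\end{proof}

For the whole category $\cm(R)$ we need two lemmas.

\begin{lem}\label{criterion}
Let $R$ be Cohen--Macaulay and put $I=I(R)$.
Then $\A(\lcm(R))$ is compact if and only if $I_\p=\bigcap_{M\in\cm(R)}\Ann(M_\p)$ for all nonmaximal primes $\p$.
\end{lem}

\begin{proof}
If $I=\Ann(M)$, then $I_\p=\Ann(M_\p)$, which gives the equalities.
Conversely, assume the equalities; the one for $\p=\m$ holds by definition.
Choose $M\in\cm(R)$ so that the closed set $\operatorname{Supp}(\Ann(M)/I)$ is minimal.
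Suppose that it is nonempty, and let $\p$ be a minimal prime in it.
Then $\Ann(M_\p)/I_\p$ has finite length, so $\Ann((M\oplus N)_\p)=I_\p$ for some $N\in\cm(R)$.
This contradicts the choice of $M$.
\end{proof}

\begin{lem}\label{lift}
Let $R$ be Cohen--Macaulay, and let $\p$ be a nonmaximal prime.
If $R$ has a canonical module or $d=1$, then each $N\in\cm(R_\p)$ is a direct summand of $M_\p$ for some $M\in\cm(R)$.
\end{lem}

\begin{proof}
Write $N=L_\p$.
If $d=1$, take $M=L/H^0_\m(L)$.
Otherwise, by \cite{AB} there is an exact sequence $0\to Y\to M\to L\to0$ with $M\in\cm(R)$ and $Y$ of finite injective dimension.
It splits at $\p$, because $\Ext^1_{R_\p}(N,Y_\p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) By Lemma \ref{lift}, the intersection in Lemma \ref{criterion} is $I(R_\p)$.
Apply Theorem \ref{A}(1) to $R$ and $R_\p$.

(2) We have $\ca^2(R)=\fc=R:\overline R$, and we compute $\fc_\p$ for a minimal prime $\p$.
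Regard $R_\p$ as a direct factor of the total quotient ring $Q$.
Since $\fc$ is an ideal of $\overline R$, which contains the idempotents of $Q$, the ideal $\fc_\p$ is generated by $\fc\cap R_\p$.
As $\fc\mathfrak N=0$, it is contained in $\soc R_\p$.

For $0\ne c\in\soc R_\p$, the $R$-module $c\overline R$ is isomorphic to the normalization of $R/\p$.
It is finitely generated if and only if $yc\in\fc$ for some nonzerodivisor $y\in R$.
So $\fc_\p=\soc R_\p$ if this normalization is finite, and $\fc_\p=0$ otherwise.
The socle of $R_\p$ kills every first syzygy, so $0\ne\soc R_\p\subseteq\ca^1(R_\p)$.
The first assertion now follows from (1).

For $R=S/(f)$ the normalizations are finite, and $R_\p=V/(\pi^e)$, where $(V,\pi V)$ is a discrete valuation ring and $e$ is the multiplicity of the corresponding factor of $f$.
Every $R_\p$-module is a direct sum of modules $V/(\pi^i)$, and $\Ann(V/(\pi^i))=(\pi^i,\pi^{e-i})$.
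Hence $\ca^1(R_\p)=(\pi^{\lfloor e/2\rfloor})$.
This equals the socle $(\pi^{e-1})$ if and only if $e\le2$.

(3) Let $R=k[[x,y_1,\dots,y_d]]/(x^3)$ and $\p=(x)$.
The nilpotent elements $x/y_1^i$ lie in $\overline R$, so Proposition \ref{trace} gives
\[\ca(R)\subseteq\bigcap_i(y_1^iR:x)=\bigcap_i(y_1^i,x^2)=(x^2).\]
But $\ca^1(R_\p)=xR_\p$ by the computation above, so (1) shows that the space is not compact.

Kn\"orrer periodicity \cite[Theorem 3.1]{Kn} is a $\mathbb C[[x,y]]$-linear equivalence
\[\Phi\colon\lcm(\mathbb C[[x,y]]/(x^3))\to\lcm(\mathbb C[[x,y,u,v]]/(x^3+uv)).\]
Differentiating a matrix factorization of $x^3+uv$ shows that $u$ and $v$ kill the second category.
So $\Ann(\Phi M)=\Ann(M)+(u,v)$, and the two Alexandrov spaces are homeomorphic.
\end{proof}

\section{Countable CM-representation type}

Say that a Cohen--Macaulay local ring $S$ is \emph{stably semisimple} if $\lend_S(N)$ is a semisimple ring for every $N\in\cm(S)$.
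The maximal ideal then kills all these rings, so $S$ has an isolated singularity.
We first show that countable type forces the nonmaximal localizations to be stably semisimple.
We then show that stable semisimplicity at $\p$ determines $I(R)_\p$.

The first lemma is a variant of Maranda's lifting argument.
For $\xi\in\Ext^1_R(X,Y)$, let $M(\xi)$ be the middle term of the corresponding extension.

\begin{lem}\label{maranda}
Let $y\in\m$ be a nonzerodivisor, and let $H$ be the quotient of $\Ext^1_R(X,Y)$ by its $y$-power torsion.
There is $c\ge0$ with the following property.
If $r\ge1$ and $M(y^{c+r}\xi)\cong M(y^{c+r}\eta)$, then $\xi\in\alpha\eta\beta+y^rH$ in $H$ for some $\alpha\in\End_R(Y)$ and $\beta\in\End_R(X)$.
\end{lem}

\begin{proof}
Put $N=Y\oplus X$, and choose $c$ so that $y^c$ kills the $y$-power torsion of $\Ext^1_R(N,N)$.
Let $(P,\partial)$ be the direct sum of minimal free resolutions $P_Y$ and $P_X$.
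The complex $\Hom_R(P,P)$ computes $\Ext_R(N,N)$, and $y$ is regular on it.
Represent $\xi,\eta$ by cocycles $P_X\to P_Y$, extended by zero to $P$, and put $m=c+r$.

By the horseshoe lemma, $(P,\partial+y^m\xi)$ and $(P,\partial+y^m\eta)$ are minimal free resolutions of the two middle terms.
So there is a graded automorphism $u$ of $P$ with $u(\partial+y^m\xi)=(\partial+y^m\eta)u$.
That is,
\[\partial u-u\partial=y^mw,\qquad\text{where }w=u\xi-\eta u.\]
Thus $w$ is a cocycle whose class is torsion, and $y^cw=\partial u'-u'\partial$ for some $u'$.
Then $u_0=u-y^ru'$ is a chain automorphism of $(P,\partial)$, and
\[u_0\xi-\eta u_0=w-y^r(u'\xi-\eta u').\]
This equation shows that $u'\xi-\eta u'$ is a cocycle.
Hence $\xi\equiv u_0^{-1}\eta u_0$ modulo $y^r\Ext^1_R(N,N)$ and torsion.
Take the component in $\Ext^1_R(X,Y)$.
\end{proof}

\begin{prop}\label{ss}
Let $R$ be a complete Cohen--Macaulay local ring with uncountable residue field such that $\cm_0(R)$ has countably many isomorphism classes.
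Then $\dim\sing(R)\le1$, and $R_\p$ is stably semisimple for every nonmaximal prime $\p$.
\end{prop}

\begin{proof}
Below, $\lambda$ and $\mu$ run over a set of representatives in $R$ of the residue field.

The first assertion is a form of the theorem of \cite{HL}; we prove it under our weaker hypothesis.
Suppose that $\q\in\sing(R)$ and $\dim R/\q=2$, and let $u,v\in R$ be parameters on $R/\q$.
Choose a nonmaximal prime $\p_\lambda\supseteq\q+(u+\lambda v)$.
Then $v\notin\p_\lambda$, and $\Omega^d(R/\p_\lambda)$ is not free at $\p_\lambda$.
By Lemma \ref{fl}, there is $i$ such that $N_\lambda=\Omega^d(R/(\p_\lambda+\m^i))\in\cm_0(R)$ satisfies $v\notin\Ann(N_\lambda)$.
Since $u+\lambda v\in\Ann(N_\lambda)$, the $N_\lambda$ are pairwise nonisomorphic, a contradiction.

So there are only finitely many nonmaximal singular primes, and we may assume that there is at least one.
Choose a nonzerodivisor $y\in\m$ outside all of them.
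For $Z\in\cm(R)$, the ring $A=\lend_R(Z)_y$ is artinian, and it is the product of the rings $\lend_{R_\p}(Z_\p)$ over these primes.
By Lemma \ref{lift}, it suffices to show that $A$ is semisimple.
Suppose not, and take a nonzero two-sided ideal $J$ of $A$ with $J^2=0$.

\smallskip\noindent\emph{Construction of a family.}
Put $X=Z\oplus Z$ and $\theta=\theta_X$, and let $H$ and $c$ be as in Lemma \ref{maranda} for $Y=\Omega X$.
Then $H=\End_R(\Omega X)\theta$.
The localization $H_y$ is a right $M_2(A)$-module, and the map $M_2(A)\to H_y$, $a\mapsto\theta a$, is injective.
So the ring $\{a\in M_2(A)\mid Ha\subseteq H\}$ is a finitely generated $R$-module.
It contains the image of $\End_R(X)$, hence the matrix units.
It therefore equals $M_2(\Gamma)$ for a module-finite $R$-subalgebra $\Gamma\subseteq A$ containing the image of $\End_R(Z)$.

Choose $f\in\End_R(Z)$ whose image is a nonzero element of $J$, and choose $z=y^b$ with $f\notin z\Gamma$.
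Define
\[
\phi_\lambda=\begin{pmatrix}z^2+f&zf\\ zf&z^4+\lambda z^2f\end{pmatrix}\in\End_R(X).
\]
Put $D=\diag(z^2,z^4)$.
In $M_2(A)$ we have $\phi_\lambda^{-1}=D^{-1}-D^{-1}(\phi_\lambda-D)D^{-1}$.
Hence $z^8\phi_\lambda^{-1}\in M_2(\Gamma)$, and $y^rH\subseteq yH\phi_\lambda$ for $r=8b+1$.

Let $M_\lambda=M(y^{c+r}\theta\phi_\lambda)$.
It is maximal Cohen--Macaulay, and it is the kernel of the map $X\oplus F\to X$ given by $y^{c+r}\phi_\lambda$ and a free cover $F\to X$.
At a nonmaximal singular prime $\p$, the map $y^{c+r}\phi_\lambda$ is a stable automorphism.
So this surjection splits at $\p$, and $(M_\lambda)_\p\oplus X_\p\cong F_\p\oplus X_\p$.
Comparing first Betti numbers shows that $(M_\lambda)_\p$ is free.
Thus $M_\lambda\in\cm_0(R)$, and by hypothesis $M_\lambda\cong M_\mu$ for some $\lambda\ne\mu$.

\smallskip\noindent\emph{Reduction to a matrix equation.}
The modules $H/H\phi_\lambda$ and $H/H\phi_\mu$ are supported in $\sing(R)\cap\V(y)=\{\m\}$, so they have finite length.
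We may assume that $\ell(H/H\phi_\lambda)\le\ell(H/H\phi_\mu)$.
Apply Lemma \ref{maranda} to $\theta\phi_\lambda$ and $\theta\phi_\mu$, and multiply on the left by $\End_R(\Omega X)$.
We get $h\in\End_R(X)$ with $H\phi_\lambda\subseteq H\phi_\mu h+yH\phi_\lambda$.
By Nakayama's lemma,
\[H\phi_\lambda\subseteq H\phi_\mu h\subseteq Hh\subseteq H.\]
In particular, $h$ acts surjectively on $H_y$, hence bijectively.
Therefore
\[\ell(Hh/H\phi_\mu h)=\ell(H/H\phi_\mu)\ge\ell(H/H\phi_\lambda),\]
which forces $H\phi_\lambda=H\phi_\mu h$.
Since $H_y$ is a faithful module over the artinian ring $M_2(A)$, the element $h$ is a unit of that ring.
So $g=\phi_\mu h\phi_\lambda^{-1}$ is a unit with $Hg=H$.
We have obtained
\[g\phi_\lambda=\phi_\mu h,\qquad g=(g_{ij})\in\mathrm{GL}_2(\Gamma),\quad h=(h_{ij})\in M_2(\Gamma).\]

\smallskip\noindent\emph{The equation forces $\lambda=\mu$.}
Modulo $J$ it reads $gD=Dh$, so $h_{12}-z^2g_{12}$ and $g_{21}-z^2h_{21}$ lie in $J$.
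As $J^2=0$, both $fh_{12}$ and $g_{21}f$ lie in $z^2\Gamma$.
Now compare the $(1,1)$, $(1,2)$, $(2,1)$ and $(2,2)$ entries, and divide them by $1$, $z$, $z$ and $z^2$ respectively.
Modulo $z\Gamma$ we get
\[
g_{11}f\equiv fh_{11},\qquad g_{11}f\equiv fh_{22},\qquad g_{22}f\equiv fh_{11},\qquad\lambda g_{22}f\equiv\mu fh_{22}.
\]
Hence $(\lambda-\mu)g_{11}f\in z\Gamma$.
As $\lambda-\mu$ is a unit, both entries of $g\binom f0$ lie in $z\Gamma$.
Multiplying by $g^{-1}$ gives $f\in z\Gamma$, a contradiction.
\end{proof}

For a Gorenstein local ring $S$, we identify $\lcm(S)$ with the singularity category $\Dsg(S)$.
Under this identification, $\Hom_{\Dsg(S)}(N,L)=\lhom_S(N,L)$ for $N\in\cm(S)$ and any module $L$; see \cite{Bu}.

\begin{lem}\label{hyp}
If $(S,\n,\kappa)$ is stably semisimple, then $S$ is a hypersurface and $\Dsg(S)=\add\kappa$.
\end{lem}

\begin{proof}
Semisimple rings are von Neumann regular.
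Applying this to $\lend_S(M\oplus N)$, we see that each $p\colon M\to N$ in $\lcm(S)$ satisfies $pqp=p$ for some $q\colon N\to M$.

Suppose that $S$ is not Gorenstein.
Then there is a nonsplit extension
\[\xi\colon\quad0\to S\to M\xrightarrow{p}N\to0\]
in $\cm(S)$.
Choose $q$ as above and put $e=1-pq\in\End_S(N)$.
Since $\xi p=0$, we have $\xi e=\xi$.
Since $ep$ factors through a free module, $\theta_Nep=0$, so $\theta_Ne=\tau\xi$ for some $\tau\colon S\to\Omega N$.
Write $\xi=\sigma\theta_N$ with $\sigma\colon\Omega N\to S$.
Then $\xi=\sigma\theta_Ne=\sigma\tau\xi$.
So $\sigma\tau$ is a unit, and $\Omega N$ has a nonzero free summand.
This is impossible: for a system of parameters $\mathbf x$, the module $\Omega N/\mathbf x\Omega N$ is a minimal first syzygy over $S/(\mathbf x)$, so it is killed by the socle.
Thus $S$ is Gorenstein.

Let $G\in\cm(S)$ represent $\kappa$ in $\Dsg(S)$, and let $N\in\cm(S)$ have no nonzero free summand.
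Then $\lhom_S(N,G)\cong\Hom_S(N,\kappa)$, naturally in $N$.
Take $p\colon N\to G^r$ whose components generate this module, and take $q$ with $pqp=p$ stably.
Then $1-qp$ kills $\Hom_S(N,\kappa)$, so its image lies in $\n N$.
Hence $qp$ is an automorphism, and $N\in\add G$.

In particular, all syzygies of $G$ lie in $\add(G\oplus S)$.
Over $\widehat S$ the Krull--Schmidt theorem holds, and $\Omega$ preserves nonfree indecomposable maximal Cohen--Macaulay modules.
As in \cite{H}, it follows that the Betti numbers of $G$, and so those of $\kappa$, are bounded.
Therefore $S$ is a hypersurface \cite[Remarks 8.1.1(3)]{Av}.
\end{proof}

The next result is a statement of uniformity.
Each single module is stably killed by $s\p$ for some $s\notin\p$, and we must make $s$ independent of the module.

\begin{prop}\label{uniform}
Let $R$ be a complete Cohen--Macaulay local ring, and let $\p$ be a singular prime with $\dim R/\p=1$.
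If $R_\p$ is stably semisimple, then $s\p\subseteq I(R)$ for some $s\notin\p$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a Gorenstein ring.}
Write $R=S/\fb$ with $S$ complete regular, and let $\mathfrak P$ be the preimage of $\p$.
By Lemma \ref{hyp}, $R_\p$ is a complete intersection, so $\fb_{\mathfrak P}$ is generated by $\height\fb$ elements.
By prime avoidance, $\fb$ contains an $S$-regular sequence of this length that generates $\fb_{\mathfrak P}$.
The quotient $R'$ of $S$ by this sequence is Gorenstein of dimension $d$, and $R'_{\mathfrak P}=R_\p$.
Each $M\in\cm(R)$ lies in $\cm(R')$, and a factorization through a free $R'$-module gives one through a free $R$-module on tensoring with $R$.
So $I(R')R\subseteq I(R)$, and we may assume that $R$ is Gorenstein.

\smallskip\noindent\emph{Step 2: categories of families.}
Let $(M_i)_{i\in\Sigma}$ represent the isomorphism classes in $\cm_0(R)$.
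For an $R$-linear category $\mathcal E$, let $\mathcal E^*$ have as objects the families $(X_i)_{i\in\Sigma}$, with
\[\Hom_{\mathcal E^*}((X_i),(Y_i))=\Bigl(\prod_i\Hom_{\mathcal E}(X_i,Y_i)\Bigr)_\p.\]
If $\mathcal E$ is triangulated (resp.\ abelian), then so is $\mathcal E^*$.
Indeed, it is the Verdier (resp.\ Serre) quotient of the product category by the families killed by a single element outside $\p$.
Put $\D=\Dsg(R)$ and $M=(M_i)\in\D^*$.
Since $I(R)=\Ann(\lcm_0(R))$ and $\p$ is finitely generated, it suffices to prove that $\p$ kills $M$.

Let $W$ be the normalization of $R/\p$.
It is a complete discrete valuation ring, finite over $R$, with fraction field $K=W_\p$.
The ring $\Lambda=\End_\D(W)$ is a finite $R/\p$-algebra, and $\Lambda_\p$ is a semisimple $K$-algebra.
The functor $\Hom_\D(W,-)$ induces a homological functor
\[h\colon\D^*\to(\mod\Lambda)^*.\]
Call a family of the form $P=(W^{r_i})$ \emph{free}.
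For free $P$ we have $\Hom(P,X)=\Hom(hP,hX)$ for all $X\in\D^*$.
We establish two properties of $h$.

\smallskip
(a) \emph{If $h\alpha$ is a monomorphism (resp.\ an isomorphism), then so is $h(\alpha[j])$ for each $j$.}

By Lemma \ref{hyp}, there are maps $W[-j]\to W^r\to W[-j]$ in $\D$ whose composite is multiplication by an element outside $\p$.
So $h(X[j])$ is a retract of $(hX)^r$ in $(\mod R)^*$, naturally in $X$.
This proves (a).

\smallskip
(b) \emph{If $h\alpha$ is an isomorphism, then so is $\alpha$.}

By (a), the cone of $\alpha$ receives no nonzero map from any shift of a free family.
So it suffices to show that the free families generate $\D^*$ as a thick subcategory.
Let $X=(X_i)$ with $X_i\in\cm(R)$.
Since $R_\p$ has an isolated singularity, $\p$ is minimal in $\V(I(R))=\sing(R)$.
Thus each element of $\p$ acts nilpotently on $\D^*$.
If $x$ acts nilpotently on an object, then that object is a summand of the cone of a power of $x$, so it lies in the thick closure of the cone of $x$.
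Hence $X$ lies in the thick closure of $(\mathrm{Kos}(\mathbf x)\otimes X_i)_i$, where $\mathbf x$ generates $\p$.

These Koszul complexes have bounded length, and $\p$ kills their homology.
By truncation, we are reduced to families $(N_i)$ of $R/\p$-modules.
A nonzero element of the conductor of $R/\p$ kills the kernels and cokernels of all the maps $N_i\to N_i\otimes_RW$.
So we are reduced to families of $W$-modules, and each of these is the cone of a map between free families.
This proves (b).

\smallskip\noindent\emph{Step 3: diagonalization.}
The image of $\Lambda$ in $\Lambda_\p$ lies in a $W$-order $\Lambda'$ that is a product of matrix rings over possibly noncommutative discrete valuation rings.
To see this, let $\mathcal O$ be the valuation ring of the endomorphism division algebra of a simple $\Lambda_\p$-module.
It is finite over $W$ because $K$ is complete \cite[\S\S12--13]{R}.
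Choose a $\Lambda$-stable $\mathcal O$-lattice in each simple module, and let $\Lambda'$ be the product of the $\mathcal O$-endomorphism rings of these lattices.

The bimodule map $\Lambda\to\Lambda'$ is bijective at $\p$, so it has an inverse up to an element outside $\p$.
Hence $(N_i)\to(N_i\otimes_\Lambda\Lambda')$ is an isomorphism in $(\mod\Lambda)^*$ for every family $(N_i)$.

Fix $y\in\m\setminus\p$.
A $\Lambda'$-module of finite length is a direct sum of modules $e\Lambda'/e\pi^n\Lambda'$, where $e$ is a primitive idempotent and $\pi$ is a uniformizer of the corresponding ring $\mathcal O$.
Each such summand is a quotient of some $e\Lambda'/y^{n'}e\Lambda'$ by a submodule killed by $y$.
The modules $hM_i$ have finite length, so in $(\mod\Lambda)^*$ we obtain
\[hM\cong\Bigl(\bigoplus_{j=1}^{r_i}e_{ij}\Lambda'/y^{n_{ij}}e_{ij}\Lambda'\Bigr)_i\]
for suitable idempotents $e_{ij}\in\Lambda'$ and integers $n_{ij}$.

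Put $P=(W^{r_i})$, so that $hP\cong(\Lambda'^{\,r_i})$.
The families $(\diag_j(e_{ij}))_i$ and $(\diag_j(y^{n_{ij}}))_i$ define commuting endomorphisms $e=e^2$ and $\Delta$ of $P$.
With $\delta=e\Delta+1-e$, we have an exact sequence
\[0\to hP\xrightarrow{h\delta}hP\to hM\to0.\]
The surjection comes from a map $P\to M$ whose composite with $\delta$ is zero.
This map extends to $\alpha\colon\cone\delta\to M$.
By (a), $h(\delta[1])$ is a monomorphism, so $h\alpha$ is an isomorphism.
By (b), $M\cong\cone\delta$.

Finally, the involution $\left(\begin{smallmatrix}e&1-e\\1-e&e\end{smallmatrix}\right)$ of $P\oplus P$ conjugates $\Delta\oplus1$ into $\delta\oplus(e+(1-e)\Delta)$.
So $M$ is a direct summand of $\cone\Delta=(\bigoplus_jW/y^{n_{ij}}W)_i$, which is killed by $\p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \cite[Proposition 2.2]{T}, each module in $\cm_0(\widehat R)$ is, up to free summands, a direct summand of $\Omega^d_{\widehat R}L$ for some $L$ of finite length.
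This syzygy is the completion of $\Omega^d_RL\in\cm_0(R)$.
By the Krull--Schmidt theorem, $\cm_0(\widehat R)$ has countably many isomorphism classes.
So Proposition \ref{ss} applies to $\widehat R$, and Lemma \ref{hyp} gives (1).

Put $I'=I(\widehat R)$.
By Theorem \ref{A}, we have $\V(I')=\sing(\widehat R)$ and $I=I'\cap R$.
Proposition \ref{uniform} gives $I'_\p=\p\widehat R_\p$ for each nonmaximal $\p\in\sing(\widehat R)$.
Hence $\sqrt{I'}/I'$ has finite length, and so does its submodule $\sqrt I/I$.
This proves (2).

Suppose that $I=\Ann(M)$ with $M\in\cm(R)$, and let $\p\in\sing(\widehat R)$.
Then $I\subseteq\p\cap R$, so $M$ is not free at $\p\cap R$, and this prime is singular.
Conversely, suppose that all these contractions are singular.
Then $\sqrt I=\p_1\cap\cdots\cap\p_r$ with $\p_j\in\sing(R)$.
The module $M=\bigoplus_j\Omega^d(R/\p_j)$ is nonfree at each $\p_j$, so $\Ann(M)\subseteq\sqrt I$.
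By (2), $\Ann(M)/I$ has finite length.
Hence $\Ann(M\oplus N)=I$ for some $N\in\cm(R)$, and $\A(\lcm(R))$ is compact.
The condition in (3) holds whenever the formal fibers of $R$ are regular \cite[Theorem 2.2.12]{BH}, in particular when $R$ is complete or excellent.
\end{proof}

\begin{rem}\label{countable field}
Let $k$ be a countable field and $R=k[[x,y]]/(x^3)$.
By Theorem \ref{B}, $\A(\lcm(R))$ is not compact.
Yet $R$ has countable CM-representation type.
Indeed, each $M\in\cm(R)$ is a lattice in $M_y$, and there are countably many finitely generated modules over $R_y=k((y))[x]/(x^3)$ up to isomorphism.
Every lattice in $M_y$ lies between $y^nM$ and $y^{-n}M$ for some $n$, and the countable noetherian module $y^{-n}M/y^nM$ has countably many submodules.
\end{rem}

\end{document}
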